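\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[body={15cm,22cm},centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\secf}{\boldsymbol{I\!I}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\av}{\mathrm{av}}
\newcommand{\ho}{\mathrm{hom}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Wiso}{W^{2,2}_{\mathrm{iso}}(S)}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
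\DeclareMathOperator{\ad}{ad}

\title[Homogenization of bending plates]{Homogenization of bending plates: Lipschitz domains, clamping, random media, and the critical thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neukamm and Olbermann homogenized Kirchhoff's nonlinear bending energy for periodic materials on convex domains, with an affine condition on one segment. We determine the $\Gamma$-limit on every bounded Lipschitz domain, for general clamped data, and for a class of materials that includes all stationary ergodic ones. Clamping does not commute with homogenization: it freezes the rulings that reach the clamped set and adds an explicit constant to the limit energy. We also study three-dimensional periodic plates in the critical regime, where the thickness is comparable to the square of the period. We identify the $\Gamma$-limit at all deformations whose curvature obeys an explicit bound. Its density is given by a cell problem of von K\'arm\'an type and is in general not homogeneous of degree two.
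\end{abstract}

\maketitle

\section{Introduction}

In Kirchhoff's nonlinear theory a plate is a bounded Lipschitz domain $S\subset\R^2$, and its deformations are the elements of
\[
\Wiso:=\{u\in W^{2,2}(S,\R^3):\ \partial_iu\cdot\partial_ju=\delta_{ij}\text{ a.e.}\}.
\]
Such a map has the normal $n=\partial_1u\times\partial_2u$ and the second fundamental form $(\secf_u)_{ij}=\partial_i\partial_ju\cdot n$. If the material oscillates on a scale $\e$, the stored energy is
\begin{equation}\label{eq:energy}
\int_SQ\big(\tfrac x\e,\secf_u(x)\big)\,dx .
\end{equation}
Neukamm and Olbermann \cite{NO} computed the $\Gamma$-limit of \eqref{eq:energy} when $S$ is convex, $Q$ is periodic, and $u$ is either free or equal to a rigid map, to first order, on one line segment. We remove these three restrictions.

To describe the materials, let $f:\R^2\to\R$ be bounded and measurable. We say that $f$ has the \emph{mean value} $\mean f\in\R$ if $f(\cdot/\e)\to\mean f$ weakly-$*$ in $L^\infty$. For a unit vector $T\in\mathcal S^1$ and $L\in\N$ we put
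\[
\|f\|_*^2:=\sup_{\text{balls }B}\ \limsup_{\e\downarrow0}\fint_B|f(\tfrac x\e)|^2dx,
\qquad M_L^Tf(y):=\fint_0^Lf(y+sT^\perp)\,ds .
\]

\begin{assumption}\label{ass}
The function $Q:\R^2\times\R^{2\times2}_{\sym}\to[0,\infty)$ is measurable in $y$ and a quadratic form in $F$. With $q_T(y):=Q(y,T\otimes T)$ and a fixed $\alpha>0$:
\begin{itemize}
\item[(Q1)] $\alpha|F|^2\le Q(y,F)\le\alpha^{-1}|F|^2$ for all $y$ and $F$;
\item[(Q2)] every $q_T$ is a $\|\cdot\|_*$-limit of bounded Lipschitz functions;
\item[(Q3)] for every $T$ there is a measurable $\bar q_T:\R^2\to[\alpha,\alpha^{-1}]$, depending only on $T\cdot y$, such that $\|M^T_Lq_T-\bar q_T\|_*\to0$ as $L\to\infty$, and such that $\bar q_T$ and $1/\bar q_T$ have mean values.
\end{itemize}
\end{assumption}

Conditions (Q2) and (Q3) hold for periodic materials and, almost surely, for stationary ergodic ones; see Lemma~\ref{L:media}. Since $\secf_u$ has rank at most one, we need the effective densities only on such matrices:
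\begin{equation}\label{eq:formula}
Q_\av(\mu T\otimes T):=\mu^2\mean{\bar q_T},\qquad
Q_\ho(\mu T\otimes T):=\frac{\mu^2}{\mean{1/\bar q_T}} .
\end{equation}

We turn to the boundary conditions. Let $\Sigma\subset\overline S$ be compact, possibly empty, and assume that the relative boundary of $\Sigma\cap\partial S$ in $\partial S$ has length zero. For instance, $\Sigma\cap\partial S$ may be a finite union of arcs and points. Given $u_0\in\Wiso$, let $\mathcal A$ be the set of all $u\in\Wiso$ with
\begin{equation}\label{BC}\tag{BC}
u=u_0\quad\text{and}\quad\nabla u=\nabla u_0\qquad\text{on }\Sigma .
\end{equation}
The second identity is meant pointwise on $\Sigma\cap S$, where both gradients are continuous, and in the sense of traces on $\Sigma\cap\partial S$. We define $\mathcal E^\e(u)$ by \eqref{eq:energy} for $u\in\mathcal A$, and by $+\infty$ elsewhere in $L^2(S,\R^3)$.

The part of $S$ on which an isometry $u$ is not locally affine is a disjoint union of \emph{rulings}. These are segments that end on $\partial S$ and along which $\nabla u$ is constant; see Proposition~\ref{P:geo}. Let $D_u$ be the union of those rulings whose closure meets $\Sigma$. The limit functional is
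\[
\mathcal E^\ho(u):=\int_SQ_\ho(\secf_u)\,dx+c_\Sigma,
\qquad
c_\Sigma:=\int_{D_{u_0}}(Q_\av-Q_\ho)(\secf_{u_0})\,dx,
\]
for $u\in\mathcal A$, and $\mathcal E^\ho(u):=+\infty$ otherwise. Our main result reads as follows.

\begin{theorem}\label{T:1}
Let $S\subset\R^2$ be a bounded Lipschitz domain, let $Q$ satisfy Assumption~\ref{ass}, and let $\Sigma$ and $u_0$ be as above.
\begin{enumerate}[(a)]
\item If $\limsup_{\e\downarrow0}\mathcal E^\e(u^\e)<\infty$, then a subsequence of $u^\e$ (of $u^\e-\fint_Su^\e$ if $\Sigma=\emptyset$) converges in $L^2$ to an element of $\mathcal A$.
\item If $u^\e\to u$ in $L^2$, then $\liminf_{\e\downarrow0}\mathcal E^\e(u^\e)\ge\mathcal E^\ho(u)$.
\item For every $u\in L^2(S,\R^3)$ there are $u^\e\to u$ in $L^2$ with $\mathcal E^\e(u^\e)\to\mathcal E^\ho(u)$. If $u\in\mathcal A$, each $u^\e$ can be chosen equal to $u$ near $\Sigma$.
\end{enumerate}
\end{theorem}

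\begin{remark}
\begin{itemize}
\item[(1)] Theorem~\ref{T:1} contains \cite[Theorem~1]{NO}. There $u_0$ is affine, so $c_\Sigma=0$. The limit in \cite{NO} is written with $Q_\av$ on the conical part of $u$. This is the same functional, because on that part each direction occurs only on a null set, and $Q_\ho=Q_\av$ in all but countably many directions. The form $\int_SQ_\ho(\secf_u)$ already appears in \cite{CC}.
\item[(2)] According to \cite[Remark~1]{NO}, convexity can be replaced by the condition that the outer normal is continuous off a null subset of $\partial S$. We need no such condition, and $S$ may have holes.
\item[(3)] The constant $c_\Sigma$ can be positive. Take $S=(0,1)^2$, $\Sigma=[0,1]\times\{0\}$, $\secf_{u_0}=e_1\otimes e_1$ and $Q=a(y_1)|F|^2$ with $a$ periodic. Then $c_\Sigma=\mean a-\mean{1/a}^{-1}$. Thus imposing \eqref{BC} after homogenization gives the correct minimizers but, in general, the wrong minimal energy.
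\end{itemize}
\end{remark}

The main difficulty is in part (c). The recovery sequence of \cite{NO} rests on the approximation theory of Pakzad and Hornung \cite{Pak,Hor1,Hor2}. It changes the curvature on one patch and then moves the rest of the plate rigidly. Holes and clamping both forbid such a motion. We instead replace $u$ on thin strips between parallel rulings and leave it unchanged elsewhere, which imposes six closing conditions on each strip. Restoring the end conditions of a framed curve by a finite-dimensional perturbation is an idea due to Hornung \cite{Hor1,Hor3}. We combine it with the nilpotent approximation of sub-Riemannian geometry \cite{Bel}: as the width of the strip tends to zero, the closing conditions converge to an explicit nondegenerate polynomial system. No approximation of $u$ by smooth isometries is needed. Part (b) follows from a duality argument and a rigidity property of clamped rulings.

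Subsections~\ref{SS:media} and~\ref{SS:3d} discuss the formula \eqref{eq:formula} and state our result on three-dimensional plates. Section~\ref{S:2} contains preliminaries. Section~\ref{S:3} shows how the constraints restrict oscillations of $\secf$. The two theorems are proved in Sections~\ref{S:4} and~\ref{S:5}.

\subsection{Admissible materials and the homogenization formula}\label{SS:media}

\begin{lemma}\label{L:media}
Suppose (Q1). Then (Q2) and (Q3) hold if $Q$ is periodic in $y$. They hold almost surely if $Q$ is a jointly measurable random field that is stationary and ergodic under the translations of $\R^2$.
\end{lemma}

The proof is in Subsection~\ref{SS:mean}. In the periodic case $\bar q_T$ is the average of $q_T$ over the lines perpendicular to $T$, and \eqref{eq:formula} is the formula of \cite[Section~1.1]{NO}. In the random case $\bar q_T$ is constant unless the spectral measure of the material charges the line $\R T$. In particular, if correlations decay at infinity, then $Q_\ho=Q_\av$, and the isometry constraint suppresses all relaxation. The model of \cite{HPV}, derived for random plates directly from three-dimensional elasticity, does involve a corrector.

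\subsection{Three-dimensional plates of critical thickness}\label{SS:3d}

Let $\Omega:=S\times(-\frac12,\frac12)$, with points $(x',x_3)$, and let $\nabla_h:=(\partial_1,\partial_2,h^{-1}\partial_3)$. A plate of thickness $h$ and period $\e=\e(h)$ has the scaled energy
\[
\mathcal I^h(v):=\frac1{h^2}\int_\Omega W\big(\tfrac{x'}\e,\nabla_hv\big)\,dx,\qquad v\in H^1(\Omega,\R^3).
\]
We make the usual assumptions. The Borel function $W:\R^2\times\R^{3\times3}\to[0,\infty]$ is $\Z^2$-periodic in $y$ and frame indifferent. It satisfies $W(y,F)\ge c\dist^2(F,SO(3))$ with $c>0$. Uniformly in $y$, we have $W(y,\id+G)=Q_3(y,G)+o(|G|^2)$ with bounded quadratic forms $Q_3(y,\cdot)$. Then
\[
Q(y,F):=\tfrac1{12}\min_{g\in\R^3}Q_3(y,F+g\otimes e_3)
\]
satisfies (Q1) for some $\alpha>0$.

The $\Gamma$-limit of $\mathcal I^h$ was found in \cite{HNV} for $h\gtrsim\e$ and by Vel\v ci\'c \cite{Vel} for $\e^2\ll h\ll\e$. For $h\ll\e^2$, Cherdantsev and Cherednichenko \cite{CC} obtained the functional of \cite{NO}. The remaining regime
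\[
\e^2/h\to\lambda\in(0,\infty)
\]
is left open in \cite{Vel,CC} and is listed as an open problem in \cite{BBNPR}. With $Y:=(0,1)^2$ we define, for $A\in\R^{2\times2}_{\sym}$,
\begin{equation}\label{eq:cell}
f_\lambda(A):=\min\int_YQ(y,A+\nabla^2\psi)+12\,Q\Big(y,B_0+\sym\nabla\zeta+\lambda\big(\tfrac12\nabla\psi\otimes\nabla\psi-\psi A\big)\Big)dy .
\end{equation}
The minimum is over $\psi\in H^2_\per(Y)$ and $\zeta\in H^1_\per(Y,\R^2)$ with mean zero, and over $B_0\in\R^{2\times2}_{\sym}$. The quadratic form $f_0$ is the density of \cite{Vel}.

\begin{theorem}\label{T:2}
Let $S$ be a bounded Lipschitz domain and let $\e^2/h\to\lambda\in(0,\infty)$. Let $u\in\Wiso$ have bounded second fundamental form, and suppose that for a.e.\ $x'$ the matrix $A=\secf_u(x')$ satisfies
\begin{equation}\label{eq:small}
\lambda^2\big(Q_\av(A)-f_0(A)\big)\le16\,\alpha^3 .
\end{equation}
Then the $\Gamma$-limit of $\mathcal I^h$ in $L^2(\Omega,\R^3)$ exists at $u$ and equals $\int_Sf_\lambda(\secf_u)\,dx'$.
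\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] Condition \eqref{eq:small} holds whenever $\lambda|A|\le4\alpha^2$, and on a larger range if the contrast of the material is low. We do not identify the limit at larger curvatures, so Theorem~\ref{T:2} settles the critical regime only in part.
\item[(2)] For $\mu>0$ we have $\mu^{-2}f_\lambda(\mu A)=f_{\lambda\mu}(A)$, and this tends to $f_0(A)$ as $\mu\downarrow0$. Let $\det A=0$ and let $\psi_0$ be the minimizer for $f_0(A)$. By \eqref{eq:gauss} below, $f_{\lambda\mu}(A)>f_0(A)$ unless $\det(A+\nabla^2\psi_0)\equiv0$. If $Q=a(y_1)|F|^2$ with nonconstant $a$, and $A_{11}A_{22}\ne0$, this determinant is $A_{22}\psi_0''\not\equiv0$. Then $f_\lambda$ is not homogeneous of degree two, even near $0$, so it differs from the densities of both neighboring regimes.
\end{itemize}
\end{remark}

Vel\v ci\'c \cite{Vel} observed that the term $\nabla\psi\otimes\nabla\psi$ enters at this scaling and destroys convexity, and our recovery sequence extends his. Linear cell problems coupled to the curvature arise for shells in \cite{HV}. Our lower bound restores convexity by adding a null Lagrangian, in the spirit of Neukamm and Sch\"affner \cite{NS}. Here the null Lagrangian is the Gauss equation, multiplied by the Airy stress function of the cell problem.

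\section{Notation and preliminaries}\label{S:2}

We write $a^\perp=(-a_2,a_1)$, identify $\R^2$ with $\R^2\times\{0\}\subset\R^3$, and denote Lebesgue measure by $|\cdot|$. A \emph{chord} is a connected component of the intersection of $S$ with a line.

\subsection{Rulings of $W^{2,2}$-isometric immersions}

For $u\in\Wiso$ let $R_u:=(\partial_1u,\partial_2u,n)\in SO(3)$. Let $C_u$ be the open set of \emph{flat} points, near which $\nabla u$ is constant.

\begin{proposition}[\cite{Kir,Pak,MP}; see also \cite{Hor2,FJM2}]\label{P:geo}
Let $u\in\Wiso$. Then $\nabla u$ is continuous in $S$. Each $x\in S\setminus C_u$ lies on exactly one chord on which $\nabla u$ is constant, called its ruling. Rulings lie in $S\setminus C_u$, and distinct rulings are disjoint. Almost everywhere,
\begin{equation}\label{eq:frame}
R_u^t\partial_jR_u=e_3\otimes\secf_ue_j-\secf_ue_j\otimes e_3,\qquad\secf_u=\mu\,T\otimes T,
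\end{equation}
where $\mu=0$ on $C_u$, and elsewhere $T(x)$ is a unit normal to the ruling through $x$. The rows of $\secf_u$ are curl-free.
\end{proposition}

We note two consequences. Since rulings do not cross, the angle $\vartheta$ between the rulings through $x$ and $\tilde x$ satisfies
\begin{equation}\label{eq:angle}
|\sin\vartheta|\le|x-\tilde x|/\dist(x,\partial S).
\end{equation}
Moreover, every value that $\nabla u$ takes in a ball compactly contained in $S$ is also taken on its boundary circle. Choosing a good circle, we get for concentric balls $B_r\subset B_{r'}\subset S$
\begin{equation}\label{eq:osc}
\operatorname{osc}_{B_r}\nabla u\le C\big(\log(r'/r)\big)^{-1/2}\|\nabla^2u\|_{L^2(S)} .
\end{equation}

Next we organize the rulings perpendicular to a fixed $T$. Let $Z_T(u)$ be the set of points on such rulings at which $\secf_u\ne0$. We use rotated coordinates $x=(t,s)$ in which $T=e_1$, so that these rulings are vertical.

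\begin{definition}\label{D:box}
A \emph{box} is an open rectangle $I\times J$ with rational corners such that $\overline I\times\partial J$ is disjoint from $\overline S$, and $\overline I\times\{s_0\}\subset S$ for some $s_0\in J$. Given $u\in\Wiso$, we choose $s_0$ so that $\gamma:=R_u(\cdot,s_0)$ belongs to $W^{1,2}(I)$, has the derivative $\partial_1R_u(\cdot,s_0)$, and \eqref{eq:frame} holds a.e.\ on $I\times\{s_0\}$. We put $\mu(t):=(\secf_u)_{11}(t,s_0)$. Finally, $E$ is the measurable set of all $t\in I$ for which $\overline S\cap(\{t\}\times J)$ is the closure of a single ruling $\ell_t$ of $u$.
\end{definition}

\begin{lemma}\label{L:box}
\begin{enumerate}[(a)]
\item For a.e.\ $t\in\R$, every ruling contained in $\{t\}\times\R$ is the ruling $\ell_t$ of some box. If its closure misses $\Sigma$, the box can be chosen so that its closure misses $\Sigma$.
\item In each box, for a.e.\ $t\in E$, we have $\secf_u=\mu(t)\,e_1\otimes e_1$ a.e.\ on $\ell_t$, and
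\begin{equation}\label{eq:gamma}
\gamma'(t)=\mu(t)\,\gamma(t)\,(e_3\otimes e_1-e_1\otimes e_3).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Rademacher's theorem and the area formula, the points at which $\partial S$ has no tangent, or a vertical one, project to a null set of the $t$-axis. For every other $t$, the line $\{t\}\times\R$ leaves $\overline S$ immediately beyond both ends of each of its chords. Choose $J$ slightly larger than the chord, and then $I$ small. This proves (a).

The $W^{1,2}$-function $R_u(t,s)-\gamma(t)$ vanishes on $\bigcup_{t\in E}\ell_t$, so its gradient vanishes a.e.\ on this set. Now (b) follows from \eqref{eq:frame}.
\end{proof}

Hence, up to a null set, $Z_T(u)$ is the union over countably many boxes of the rulings $\ell_t$ with $t\in E$ and $\mu(t)\ne0$.

\subsection{Mean values}\label{SS:mean}

The operator $M_L^T$ does not increase $\|\cdot\|_*$. Since $q_T(y)$ is a quartic form in $T$, there are five fixed directions $T_i$ and continuous functions $c_i$ with
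\begin{equation}\label{eq:five}
q_T=\sum_{i=1}^5c_i(T)\,q_{T_i}.
\end{equation}

\begin{lemma}\label{L:mean}
Let $Q$ satisfy Assumption~\ref{ass}, let $T\in\mathcal S^1$, and put $N:=T^\perp$.
\begin{enumerate}[(a)]
\item For every $\eta>0$ there is $\Psi\in W^{1,\infty}(\R^2)$ with $\|q_T/\bar q_T-1-\partial_N\Psi\|_*\le\eta$.
\item If the $m^\e$ are uniformly bounded functions of $T\cdot x$, then $(q_T-\bar q_T)(\cdot/\e)\,m^\e\to0$ weakly-$*$. In particular $\mean{q_T}=\mean{\bar q_T}$ and $\mean{q_T/\bar q_T^{\,2}}=\mean{1/\bar q_T}$.
\item $Q_\ho\le Q_\av$, and the set $\mathcal T$ of directions with strict inequality is countable.
\end{enumerate}
\end{lemma}

By (b) and \eqref{eq:five}, for every fixed $u\in\Wiso$,
\begin{equation}\label{eq:av}
Q(\cdot/\e,\secf_u)\wto Q_\av(\secf_u)\quad\text{weakly in }L^1(S).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L:mean}]
For bounded $f$ let $P_Lf(y):=-\int_0^L(1-\frac sL)f(y+sN)\,ds$. Then
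\begin{equation}\label{eq:PL}
f=\partial_NP_Lf+M_L^Tf .
\end{equation}

(a) By (Q2) and (Q3), both $q_T$ and $\bar q_T$ are limits of bounded Lipschitz functions, which we may truncate to $[\alpha,\alpha^{-1}]$. So $f:=q_T/\bar q_T-1$ is within $\eta/3$ of a bounded Lipschitz function $\tilde f$. For large $L$, the function $M^T_Lf=(M^T_Lq_T-\bar q_T)/\bar q_T$ has seminorm at most $\eta/3$. Take $\Psi:=P_L\tilde f$.

(b) Apply \eqref{eq:PL} to $f=q_T-\bar q_T$, evaluate at $x/\e$, and test with $\varphi m^\e$, where $\varphi\in C_c^\infty$. Since $\partial_Nm^\e=0$, the first term is $O(\e)$ after an integration by parts. The second is in the limit at most $C\|M_L^Tf\|_*$, which tends to zero as $L\to\infty$.

(c) The inequality is Jensen's. Regard $g_T^\e:=\bar q_T(\cdot/\e)-\mean{\bar q_T}$ as an element of $L^2$ of the unit ball, and let $\omega_T:=\liminf_\e\|g^\e_T\|$. If $\omega_T=0$, then $T\notin\mathcal T$. For nonparallel $T,T'$ we have $(g_T^\e,g^\e_{T'})\to0$, because the factors depend on independent variables and tend to zero weakly-$*$. By (b), $(q_T(\cdot/\e),g_T^\e)=\|g_T^\e\|^2+o(1)$. Now take finitely many pairwise nonparallel directions with $\omega_T>0$. The normalized $g^\e_T$ are asymptotically orthonormal, so Bessel's inequality for the five functions $q_{T_i}(\cdot/\e)$ gives $\sum\omega_T^2\le C(\alpha)$. Hence $\mathcal T$ is countable.
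\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:media}]
On periodic functions $\|\cdot\|_*$ is the normalized $L^2$-norm of the cell. Both conditions follow by Fourier expansion, with $\bar q_T$ the sum of the modes of $q_T$ whose frequency is parallel to $T$.

In the random case we use the ergodic theorem: a bounded stationary field almost surely has a mean value, equal to its expectation. Apply it to the squared differences between the $q_{T_i}$ and a sequence of their mollifications. With \eqref{eq:five}, this gives (Q2) for all $T$ at once.

For fixed $T$, the field $\bar q_T:=\limsup_LM_L^Tq_T$ is stationary and invariant along $T^\perp$. By Birkhoff's theorem it is the mean square limit of $M^T_Lq_T$. Hence (Q3) holds almost surely for any given countable set of directions.

Let $\nu$ be the sum of the spectral measures of the fields $q_{T_i}-\mathbb Eq_{T_i}$. Ergodicity gives $\nu(\{0\})=0$, so $\nu(\R T)>0$ for only countably many $T$, and these are covered. For all other $T$,
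\[
\mathbb E|M_L^Tq_T-\mathbb Eq_T|^2\le C\int\Big|\fint_0^Le^{is\,\xi\cdot T^\perp}ds\Big|^2d\nu(\xi)\to C\nu(\R T)=0 .
\]
Almost surely, the left-hand side equals $\|M_L^Tq_T-\mathbb Eq_T\|_*^2$ for all $L\in\N$ and all $T$ in a countable dense set. For fixed $L$ both quantities are continuous in $T$, as one sees by replacing the $q_{T_i}$ by their mollifications. So they agree for all $T$. This gives (Q3), with $\bar q_T=\mathbb Eq_T$, in all remaining directions simultaneously.
\end{proof}

\section{Restrictions on oscillating second fundamental forms}\label{S:3}

The lower bound has two ingredients. The first says that a curved family of parallel rulings cannot be deformed at all once it reaches $\Sigma$.

\begin{proposition}\label{P:rigid}
Let $u,v\in\mathcal A$ and $T\in\mathcal S^1$. Then $D_u\cap Z_T(u)$ and $D_v\cap Z_T(v)$ agree up to a null set, and $\secf_u=\secf_v$ a.e.\ on this set.
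\end{proposition}

The second is local and does not involve $\Sigma$.

\begin{proposition}\label{P:lower}
Let $u^\e,u\in\Wiso$ with $u^\e\wto u$ in $W^{2,2}$. Suppose that the measures $Q(x/\e,\secf_{u^\e})\,dx$ converge weakly-$*$ in $S$ to $\nu$. Then $\nu\ge Q_\ho(\secf_u)\,dx$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{P:rigid}]
Fix a box, and let $\gamma,\mu,E$ refer to $u$. We consider only those $t\in E$ for which $\mu(t)\neq0$ and \eqref{eq:gamma} holds. We claim that for almost every such $t$ with $\overline{\ell_t}\cap\Sigma\ne\emptyset$, the chord $\ell_t$ is a ruling of $v$ on which $R_v=\gamma(t)$.

The claim implies the proposition. Indeed, by Lemma~\ref{L:box} it gives $R_v=R_u$, and hence $\secf_v=\secf_u$, a.e.\ on $D_u\cap Z_T(u)$. Almost every point of this set then lies in $D_v\cap Z_T(v)$, and we may exchange $u$ and $v$.

\step1 For almost every $t$ under consideration,
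\begin{equation}\label{eq:star}
\text{every $z\in S$ with $R_v(z)=\gamma(t)$ lies on a vertical ruling of $v$.}
\end{equation}
Choose countably many segments in $S$ such that each ruling of $v$ and each component of $C_v$ meets one of them. We take them so that the restrictions $\gamma_j$ of $R_v$ are absolutely continuous, with derivatives given a.e.\ by \eqref{eq:frame}. Call a parameter $r$ \emph{regular} if the corresponding point is not flat and $\gamma_j(r)^t\gamma_j'(r)$ is a nonzero skew matrix whose kernel is the direction of the ruling there. At almost every other parameter $\gamma_j'=0$. So the values at nonregular parameters form an $\mathcal H^1$-null subset of $SO(3)$. Since $\gamma'(t)\neq0$, the area formula shows that $\gamma(t)$ avoids this set for almost every $t$.

A solution $(t,r)$ of $\gamma(t)=\gamma_j(r)$ at which the two derivatives exist and are linearly independent is isolated. There are thus only countably many of them, and we discard the corresponding $t$.

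Now let $R_v(z)=\gamma(t)$. Moving along the ruling or the flat component of $z$, we find $j,r$ with $\gamma_j(r)=\gamma(t)$. Then $r$ is regular and $\gamma_j'(r)$ is parallel to $\gamma'(t)$. By \eqref{eq:gamma} the kernel is $\R e_2$. This proves \eqref{eq:star}.

It now suffices to find one point of $\ell_t$ at which $R_v=\gamma(t)$. If $\ell_t$ meets $\Sigma$, this follows from \eqref{BC}.

\step2 Preparation for the case that an endpoint $y$ of $\ell_t$ lies in $\Sigma$.

After discarding another null set of $t$, we may assume:
\begin{enumerate}[(i)]
\item $y$ is in the relative interior of $\Sigma\cap\partial S$;
\item $R_v(z)\to\gamma(t)$ as $z\to y$ along $\ell_t$;
\item the trace of $R_v$ does not equal $\gamma(t)$ on a set of positive length;
\item $t$ is an accumulation point of $E$.
\end{enumerate}
Here (i) follows from the assumption on $\Sigma$. For (ii), note that $R_v-R_u$, extended by zero, is of class $W^{1,2}$ near the relative interior of $\Sigma\cap\partial S$. It is therefore absolutely continuous on almost every vertical line there, and it vanishes just beyond $y$. For (iii), the trace takes only countably many values on sets of positive length, while $\gamma'(t)\ne0$.

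We observe that $u$ is not affine on any chord that crosses $\ell_t$ transversally. Such a chord, with direction $e$, also crosses $\ell_{t'}$ for all $t'\in E$ near $t$. If $u$ were affine on it, then $\gamma(t')e=\gamma(t)e$, and (iv) would give $\gamma'(t)e=0$. This contradicts \eqref{eq:gamma}.

\step3 Conclusion.

Suppose that $R_v\neq\gamma(t)$ at every point of $\ell_t$. By (ii), $R_v$ is not constant on any piece of $\ell_t$ ending at $y$. So there are rulings $L_k$ of $v$ that cross $\ell_t$ transversally at points tending to $y$, and $R_v|_{L_k}\to\gamma(t)$.

Assume that the lengths of the $L_k$ tend to zero along a subsequence. By (i), the endpoints $a,b$ of $L_k$ eventually lie in $\Sigma$, so that
\[
|u(a)-u(b)|=|v(a)-v(b)|=|a-b| .
\]
As $u$ preserves the length of $L_k$, it is affine on $L_k$. This contradicts Step~2.

Hence a subsequence of $\overline{L_k}$ converges to a nondegenerate segment $L\subset\overline S$ containing $y$. If $L\subset\partial S$, then $S$ is a half-disc near an inner point of $L$, and there the trace of $R_v$ is $\lim R_v|_{L_k}=\gamma(t)$. This contradicts (iii). So $L$ meets $S$, and $R_v=\gamma(t)$ on $L\cap S$ by continuity. By \eqref{eq:star} and \eqref{eq:angle}, $L$ is vertical. Since $y\in L\subset\overline S$, the segment $L$ overlaps $\ell_t$. This is the desired contradiction.
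\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:lower}]
Write $\secf^\e:=\secf_{u^\e}$. Then $\secf^\e\wto\secf_u$ in $L^2$. Let $x_0$ be a Lebesgue point of $\secf_u$ with $\secf_u(x_0)=\mu_0T\otimes T\ne0$, at which the density $\nu_0:=\lim_{r\downarrow0}\nu(\overline{B_r})/|B_r|$ exists and is finite. Here $B_r=B(x_0,r)$. It suffices to show that $\nu_0\ge\mu_0^2/\mean{1/\bar q_T}$. Put $N:=T^\perp$. Constants may depend on $x_0$.

\step1 Alignment of the rulings.

Fix a small $r$. By \eqref{eq:angle}, all rulings of $u^\e$ that meet $B_r$ are within an angle $Cr$ of one direction. Along a subsequence these directions converge to some $N_r$. Then $|\secf^\e N_r|\le Cr|\secf^\e|$ on $B_r$ for small $\e$. Since $\nu_0<\infty$, we get $|(\fint_{B_r}\secf_u)N_r|\le Cr$, and hence $T\cdot N_r\to0$ as $r\downarrow0$. So there are $\delta_r\to0$ such that, along the subsequence,
\begin{equation}\label{eq:align}
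|\secf^\e N|\le\delta_r|\secf^\e|\quad\text{a.e.\ in }B_r .
\end{equation}

\step2 Duality.

Let $m^\e:=T\cdot\secf^\e T$ and $c:=\mu_0/\mean{1/\bar q_T}$. We use \eqref{eq:align} and the inequality $q_T(m^\e-c/\bar q_T)^2\ge0$. With all coefficients evaluated at $x/\e$, we obtain
\[
Q(\tfrac x\e,\secf^\e)\ge2cm^\e+2c\Big(\frac{q_T}{\bar q_T}-1\Big)m^\e-c^2\frac{q_T}{\bar q_T^{\,2}}-C\delta_r|\secf^\e|^2 .
\]
Let $\varphi\in C_c^\infty(B_r,[0,1])$, and take $\eta$ and $\Psi$ as in Lemma~\ref{L:mean}(a). We test the equation $\partial_Nm^\e=\partial_T(T\cdot\secf^\e N)$ with $\e\varphi\Psi(\cdot/\e)$:
\[
\int\varphi\,(\partial_N\Psi)(\tfrac x\e)\,m^\e=\int\varphi\,(\partial_T\Psi)(\tfrac x\e)\,T\cdot\secf^\e N+O(\e).
\]
Together with \eqref{eq:align} and Lemma~\ref{L:mean}(b), this yields
\[
\int\varphi\,d\nu\ge\int\varphi\big(2c\,T\cdot\secf_uT-c^2\mean{1/\bar q_T}\big)-C\big(\eta+\delta_r+\delta_r\|\nabla\Psi\|_\infty\big)|B_r| .
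\]
Let $\varphi$ increase to the indicator function of $B_r$ and divide by $|B_r|$. Sending first $r$ and then $\eta$ to zero, we find $\nu_0\ge2c\mu_0-c^2\mean{1/\bar q_T}=\mu_0^2/\mean{1/\bar q_T}$.
\end{proof}

\section{Proof of Theorem~\ref{T:1}}\label{S:4}

Put $Z(u):=\bigcup_{T\in\mathcal T}Z_T(u)$ and $D:=D_{u_0}\cap Z(u_0)$. Outside $Z(u)$ we have $Q_\ho(\secf_u)=Q_\av(\secf_u)$ a.e. Since $\mathcal T$ is countable, Proposition~\ref{P:rigid} shows that every $u\in\mathcal A$ satisfies $D_u\cap Z(u)=D$ up to a null set, and $\secf_u=\secf_{u_0}$ a.e.\ on $D$. Therefore
\begin{equation}\label{eq:split}
\mathcal E^\ho(u)=\int_DQ_\av(\secf_u)+\int_{S\setminus D}Q_\ho(\secf_u)\qquad\text{for }u\in\mathcal A .
\end{equation}

\subsection{Parts (a) and (b): compactness and lower bound}

\begin{proof}[Proof of (a)]
We have $|\nabla^2u^\e|=|\secf_{u^\e}|$, and the maps $u^\e$ are uniformly Lipschitz on $\overline S$. By (Q1) the normalized sequence is bounded in $W^{2,2}$. A subsequence converges weakly in $W^{2,2}$ and uniformly on $\overline S$. By \eqref{eq:osc} the gradients converge locally uniformly in $S$, and their traces converge as well. So the limit belongs to $\mathcal A$.
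\end{proof}

\begin{proof}[Proof of (b)]
We may assume that the energies converge to a finite limit. Passing to a subsequence, we then have $u^\e\wto u\in\mathcal A$ in $W^{2,2}$, and the energy measures converge to some $\nu$. Proposition~\ref{P:lower} gives $\nu\ge Q_\ho(\secf_u)\,dx$. On $D$ we have $\secf_{u^\e}=\secf_u$, so \eqref{eq:av} gives $\nu\ge\mathbf 1_DQ_\av(\secf_u)\,dx$. By \eqref{eq:split}, $\lim\mathcal E^\e(u^\e)\ge\nu(S)\ge\mathcal E^\ho(u)$.
\end{proof}

\subsection{Part (c): recovery sequences}

In a box, a \emph{strip} is a set $V=S\cap((t_0,t_0+d)\times J)$ with $t_0,t_0+d\in E$. By Definition~\ref{D:box}, $\partial V\cap S=\ell_{t_0}\cup\ell_{t_0+d}$. The following lemma is proved at the end of this section.

\begin{lemma}[Construction on a single strip]\label{L:strip}
Fix $u\in\Wiso$, a direction $T$ and a box. For a.e.\ $t_0\in E$ with $\mu(t_0)\ne0$ and every $\eta>0$, all sufficiently thin strips $V$ starting at $t_0$ have the following property. For small $\e$ there are $v^\e\in\Wiso$ with $v^\e=u$ on $S\setminus V$, with $\|v^\e-u\|_{L^\infty}\le\eta$, and with
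\begin{equation}\label{eq:strip}
\limsup_{\e\downarrow0}\int_VQ(\tfrac x\e,\secf_{v^\e})\le\int_VQ_\ho(\secf_u)+\eta|V| .
\end{equation}
\end{lemma}

\begin{proof}[Proof of (c)]
If $u\notin\mathcal A$, take $u^\e=u$. Let $u\in\mathcal A$ and $\eta>0$. Call a strip \emph{good} if it has the property in Lemma~\ref{L:strip} and its closure misses $\Sigma$.

\step1 There are finitely many disjoint good strips whose union $U$ satisfies $|Z(u)\setminus(D\cup U)|\le\eta$.

By Lemma~\ref{L:box}, we can select finitely many boxes, with directions in $\mathcal T$ and closures disjoint from $\Sigma$, whose rulings $\ell_t$ with $\mu(t)\neq0$ cover $Z(u)\setminus D$ up to measure $\eta/2$. We treat these boxes in turn. Let $U'$ be the union of the finitely many strips chosen so far.

The set $\partial U'\cap S$ consists of finitely many rulings. Every other ruling is contained in $U'$ or disjoint from $\overline{U'}$. In the second case its closure also misses $\overline{U'}$, unless it shares an endpoint with one of those finitely many rulings. Indeed, a point in the closure of a strip lies either in the open rectangle defining the strip or in the closure of one of its two bounding rulings.

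So in the current box, apart from finitely many $t\in E$, either $\ell_t\subset U'$, or all thin strips starting at $t$ miss $\overline{U'}$. Consider the $t$ of the second kind with $\mu(t)\ne0$. Almost all of them are density points of $E$, and are therefore starting points of arbitrarily thin good strips. By Vitali's covering theorem, finitely many disjoint intervals $[t,t+d]$ of this type cover these $t$ up to an arbitrarily small measure. We add the corresponding strips and pass to the next box.

\step2 Conclusion.

Let $u^{\eta,\e}$ be given by Lemma~\ref{L:strip} on each strip, and let it equal $u$ outside $U$. This map is in $\Wiso$, equals $u$ near $\Sigma$, and is uniformly within $\eta$ of $u$. By \eqref{eq:strip}, \eqref{eq:av} and \eqref{eq:split},
\[
\limsup_{\e\downarrow0}\mathcal E^\e(u^{\eta,\e})\le\mathcal E^\ho(u)+\eta|S|+\frac1\alpha\int_{Z(u)\setminus(D\cup U)}|\secf_u|^2 .
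\]
The last two terms tend to zero with $\eta$. A diagonal sequence and part (b) complete the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:strip}]
Let $l(t)$ be the length of $S\cap(\{t\}\times J)$. Let $t_0\in E$ be a density point of $E$ and a Lebesgue point of $\mu$, $l$ and $\mathbf 1_E\mu^2l$, with $\mu_0:=\mu(t_0)\ne0$. We place the origin of the coordinates $(t,s)$ at $(t_0,s_0)$. We write $\bar q^\e(t)$ for the function $\bar q_T(x/\e)$ in these coordinates, and we put $q_*:=Q_\ho(T\otimes T)$. Then $q_*/\bar q^\e\to1$ weakly-$*$.

\step1 The closing condition.

Let $G(t)$ be the rigid motion $z\mapsto u(t,0)+\gamma(t)(z-te_1)$ of $\R^3$. For $t\in E$ it agrees with $u$ to first order on $\ell_t$. We write rigid motions as $4\times4$ matrices and set
\[
\mathsf A:=e_3\otimes e_1-e_1\otimes e_3,\qquad\mathsf B:=e_3\otimes e_2-e_2\otimes e_3,\qquad\mathsf C:=e_3\otimes e_4 .
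\]
With $k(t):=(\secf_u)_{12}(t,0)$, equation \eqref{eq:frame} gives
\[
G^{-1}G'=\mu\,\mathsf A+k\,\mathsf B-t\mu\,\mathsf C .
\]
We shall change the coefficients of this equation on $(0,d)$ without changing $G(0)$ and $G(d)$. Put $\tau:=t/d$, $X_1:=d\,\mathsf A$, $X_2:=d^2\mathsf B$ and $X_3:=-d^2\mathsf C$. Then $g(\tau):=G(0)^{-1}G(d\tau)$ solves
\begin{equation}\label{eq:control}
g'=g\,(a_1X_1+a_2X_2+a_3X_3),\qquad g(0)=\id,
\end{equation}
with the control $a=a^d:=\big(\mu(d\tau),\,k(d\tau)/d,\,\tau\mu(d\tau)\big)$.

Since $0$ is a density point, $\dist(t,E)=o(d)$ uniformly on $(0,d)$. By \eqref{eq:angle} and \eqref{eq:frame}, it follows that $|k|\le o(d)|\mu|$ there. Hence
\begin{equation}\label{eq:target}
a^d\to a^0:=\mu_0(1,0,\tau)\quad\text{in }L^1(0,1)\text{ as }d\downarrow0 .
\end{equation}

\step2 The endpoint map for small $d$.

We have $[\mathsf A,\mathsf B]=e_2\otimes e_1-e_1\otimes e_2$, $[\mathsf A,\mathsf C]=-e_1\otimes e_4$ and $[\mathsf B,\mathsf C]=-e_2\otimes e_4$. So the $X_i$ and the $X_{ij}:=[X_i,X_j]$, $i<j$, form a basis of the Lie algebra of rigid motions. We use this basis to identify the algebra with $\R^6$. Up to sign, the remaining nonzero brackets are
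\begin{align*}
[X_1,X_{12}]&=d^2X_2,&[X_1,X_{13}]&=d^2X_3,&[X_{12},X_{13}]&=d^2X_{23},\\
[X_2,X_{12}]&=d^4X_1,&[X_2,X_{23}]&=d^4X_3,&[X_{12},X_{23}]&=d^4X_{13}.
\end{align*}
Thus, for $\xi$ in a bounded subset of $\R^6$, the matrix $\ad\xi$ is bounded and $(\ad\xi)^2=O(d^2)$.

By the formula for the derivative of the exponential map, $g=\exp\xi$ solves \eqref{eq:control} provided that
\[
\xi'=F(\ad\xi)\sum_ia_iX_i,\qquad\xi(0)=0,\qquad F(z):=\frac z{1-e^{-z}}=1+\frac z2+O(z^2).
\]
For bounded $\xi$ and small $d$ the power series converges, and the equation reads
\[
\xi_i'=a_i+O(d^2)|a|,\qquad\xi_{ij}'=\tfrac12(\xi_ia_j-\xi_ja_i)+O(d^2)|a| .
\]
Let $a$ range over a bounded subset of $L^1$. For small $d$ the solution then exists on $[0,1]$, and $\Xi_d(a):=\xi(1)$ is continuous in $a$. With $\hat a(\tau):=\int_0^\tau a$, we have uniformly
\begin{equation}\label{eq:nil}
\Xi_d(a)=\Xi_0(a)+O(d^2),\qquad
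\Xi_0(a):=\Big(\hat a(1),\ \Big(\tfrac12\int_0^1(\hat a_ia_j-\hat a_ja_i)\Big)_{i<j}\Big).
\end{equation}
The map $\Xi_0$ is continuous in $L^1$. It is also sequentially weakly-$*$ continuous in $L^\infty$, since in that case the primitives converge uniformly.

\step3 A six-parameter family of isometries.

Fix $\theta\in(0,1)$ and a nonzero function $\chi\ge0$ in $C_c^\infty(0,\theta)$. For $p\in\R^6$ with $|p|\le\rho\le1$ put
\[
f_p(\tau):=p_1+p_2\tau+p_3\tau^2,\qquad b_p(\tau):=\chi(\tau)(p_4+p_5\tau+p_6\tau^2),
\]
and
\[
m(t):=\frac{\mu_0q_*}{\bar q^\e(t)}+f_p(t/d),\qquad\beta(t):=d\,b_p(t/d),\qquad\Phi(t,s):=(t-s\beta(t),s).
\]
We take $\rho$ so small that $|b_p|\le1$ and $|sb_p'|\le\frac12$ for $s\in J$. Then $\Phi$ is a diffeomorphism of $[0,d]\times\overline J$ onto itself. It is the identity near $t=0$ and for $t\ge\theta d$.

Let $G_p$ solve $G_p^{-1}G_p'=m\,(\mathsf A+\beta\mathsf B-t\,\mathsf C)$ with $G_p(0)=G(0)$, and define
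\[
v_p(\Phi(t,s)):=G_p(t)\,\Phi(t,s).
\]
The infinitesimal motion $\mathsf A+\beta\mathsf B-t\,\mathsf C$ vanishes at the point $\Phi(t,s)$. Hence $\nabla v_p(\Phi(t,s))$ consists of the first two columns of the rotational part of $G_p(t)$. So $v_p$ is a $W^{2,\infty}$-isometry of the rectangle, and
\begin{equation}\label{eq:IIv}
\secf_{v_p}\circ\Phi=\frac m{1-s\beta'}\,(1,\beta)\otimes(1,\beta).
\end{equation}
The control of $G_p$ in \eqref{eq:control} is $a_p^{d,\e}:=m(d\tau)\,(1,b_p,\tau)$. It is bounded uniformly in $d$, $\e$ and $p$. For fixed $d$ and $\e\downarrow0$ we have, uniformly in $|p|\le\rho$,
\begin{equation}\label{eq:H}
\Xi_0(a_p^{d,\e})\to H(p):=\Xi_0\big((\mu_0+f_p)(1,b_p,\tau)\big).
\end{equation}

\step4 Solution of the closing condition.

The map $H$ is polynomial and $H(0)=\Xi_0(a^0)$. We show that $DH(0)$ is invertible. Integrating by parts, we see that up to a diffeomorphism of $\R^6$ the components of $\Xi_0$ are
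\[
\int a_1,\quad\int a_3,\quad\int\hat a_1a_3,\qquad\int a_2,\quad\int\hat a_1a_2,\quad\int\hat a_3a_2 .
\]
Their derivatives at $0$ in the direction $p$ are
\[
\int f_p,\quad\int\tau f_p,\quad\frac{\mu_0}2\int(1+\tau^2)f_p,\qquad\mu_0\int b_p,\quad\mu_0^2\int\tau b_p,\quad\frac{\mu_0^2}2\int\tau^2b_p .
\]
If all six vanish, then $f_p$ and $b_p$ are orthogonal to the polynomials of degree at most two. This forces $p=0$.

Hence, for every sufficiently small $\rho$, Brouwer's degree provides $\kappa>0$ with the following property: each continuous map on $\{|p|\le\rho\}$ that is uniformly within $\kappa$ of $H$ attains every value within $\kappa$ of $H(0)$. Let $d$ be small, and then $\e$ small depending on $d$. By \eqref{eq:target}, \eqref{eq:nil} and \eqref{eq:H}, the property applies to the map $p\mapsto\Xi_d(a_p^{d,\e})$ and the value $\Xi_d(a^d)$. We obtain $p=p(\e)$ with $|p|\le\rho$ and $G_p(d)=G(d)$.

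For this $p$, the maps $v_p$ and $u$ agree to first order on $\ell_0\cup\ell_d=\partial V\cap S$. So the map $v^\e$ that equals $v_p$ on $V$ and $u$ elsewhere belongs to $\Wiso$.

\step5 Estimates.

As $d\downarrow0$, the strip $V$ is contained in arbitrarily small neighborhoods of $\ell_0$. Since $v^\e-u$ is uniformly Lipschitz and vanishes on $\ell_0$, we have $\|v^\e-u\|_{L^\infty}\le\eta$ for small $d$.

By \eqref{eq:IIv}, $\secf_{v^\e}$ is uniformly bounded on $V$, and for $t>\theta d$ it equals $(\mu_0q_*/\bar q^\e+O(\rho))\,T\otimes T$. Lemma~\ref{L:mean}(b) gives
\[
\limsup_{\e\downarrow0}\int_VQ(\tfrac x\e,\secf_{v^\e})\le\mu_0^2q_*|V|+C(\rho+\theta)d,
\]
where $C$ depends only on $\alpha$, $\mu_0$ and $J$. By the choice of $t_0$ and Lemma~\ref{L:box}(b), as $d\downarrow0$,
\[
\frac{|V|}d\to l(0)>0,\qquad\frac1d\int_VQ_\ho(\secf_u)\ge\frac{q_*}d\int_0^d\mathbf 1_E\mu^2l\,dt\to q_*\mu_0^2\,l(0).
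\]
Choosing first $\theta$, then $\rho$, and then $d$ small, we obtain \eqref{eq:strip}.
\end{proof}

\section{Proof of Theorem~\ref{T:2}}\label{S:5}

The minimum in \eqref{eq:cell} exists by the direct method, because $H^2(Y)$ embeds compactly in $W^{1,4}(Y)$. Minimizers are bounded locally uniformly in $A$, and hence $f_\lambda$ is continuous. We need two lemmas, whose proofs close this section. The first compares arbitrary von K\'arm\'an states on a large square $Y_L:=(0,L)^2$ with the single-cell minimizer.

\begin{lemma}\label{L:cal}
Let $A\in\R^{2\times2}_{\sym}$ satisfy $\det A=0$ and \eqref{eq:small}. There are $P\in\R^{2\times2}_{\sym}$ and positive numbers $\omega_L\to0$ with the following property. For $L\in\N$, $w\in H^2(Y_L)$ and $z\in H^1(Y_L,\R^2)$ put
\[
K:=\nabla^2w,\qquad B:=\sym\nabla z+\tfrac\lambda2\nabla w\otimes\nabla w,\qquad e:=Q(y,K)+12\,Q(y,B).
\]
Then
\[
(1+\omega_L)\fint_{Y_L}e\ \ge\ f_\lambda(A)+P:\Big(\fint_{Y_L}K-A\Big)-\omega_L .
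\]
\end{lemma}

The second supplies the strain $B_0$. For a class of smooth isometries it goes back to Schmidt \cite{Sch}; see also \cite{HNV}.

\begin{lemma}\label{L:strain}
Let $u\in\Wiso$ with $\secf_u\in L^\infty$. Every $B_0\in L^2(S,\R^{2\times2}_{\sym})$ that vanishes on $\{\secf_u=0\}$ is an $L^2$-limit of fields $\sym(\nabla u^t\nabla V)$ with $V\in W^{1,\infty}(S,\R^3)$.
\end{lemma}

We also quote the identification of limiting strains by Friesecke, James and M\"uller. Write $E_h(v):=\sqrt{\nabla_hv^t\nabla_hv}-\id$, and let a prime denote the upper left $2\times2$ block.

\begin{proposition}[\cite{FJM1,FJM2}]\label{P:FJM}
\begin{enumerate}[(a)]
\item Suppose that $v^h\to u$ in $L^2(\Omega)$ and $\int_\Omega\dist^2(\nabla_hv^h,SO(3))\le Ch^2$. Then every weak $L^2$-limit point of $h^{-1}E_h(v^h)'$ has the form $B(x')-x_3\secf_u(x')$.
\item Suppose that $\int_{Y_L\times(-1/2,1/2)}\dist^2(\nabla_\delta v^\delta,SO(3))\le C\delta^4$ as $\delta\downarrow0$. Then every weak $L^2$-limit point of $\delta^{-2}E_\delta(v^\delta)'$ has the form $\sym\nabla z+\frac12\nabla w\otimes\nabla w-x_3\nabla^2w$ with $w\in H^2(Y_L)$ and $z\in H^1(Y_L,\R^2)$.
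\end{enumerate}
\end{proposition}

These papers use the strain $\sym(R^t\nabla_hv-\id)$ with an approximating rotation field $R$. After scaling, it differs from ours by a sequence that is bounded in $L^2$ and tends to zero in measure, so the weak limits agree.

\subsection{Lower bound}

Let $v^h\to u$ in $L^2(\Omega)$ with bounded energy. After passing to a subsequence, the energy densities, integrated over $x_3$, converge to a measure $\nu$ on $S$. By Proposition~\ref{P:FJM}(a),
\[
K^h:=-\frac{12}h\int_{-1/2}^{1/2}x_3\,E_h(v^h)'\,dx_3\wto\secf_u\quad\text{in }L^2(S).
\]
Fix $A$ as in Lemma~\ref{L:cal} and $L\in\N$. For a square $\square=\e(a+Y_L)\subset S$ with $a\in L\Z^2$, let $i_\square$ be the average of $h^{-2}W(x'/\e,\nabla_hv^h)$ over $\square\times(-\frac12,\frac12)$. We claim that for small $h$ all these squares satisfy
\begin{equation}\label{eq:square}
(1+\omega_L)\,i_\square\ge f_\lambda(A)+P:\Big(\fint_\square K^h-A\Big)-2\omega_L .
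\end{equation}

Suppose that \eqref{eq:square} fails along a sequence of squares with $h\downarrow0$. Since $|\fint_\square K^h|\le C\sqrt{i_\square}$, the numbers $i_\square$ are then bounded. Put $\delta:=h/\e$ and $\tilde v(y,x_3):=\e^{-1}v^h(\e a+\e y,x_3)$. Then $\nabla_\delta\tilde v=\nabla_hv^h$ and $h/\delta^2\to\lambda$, so Proposition~\ref{P:FJM}(b) applies. Dividing $w$ and $z$ by $\lambda$, we find that a subsequence of $h^{-1}E_\delta(\tilde v)$ converges weakly to some $\tilde E$ with $\tilde E'=B-x_3K$, where $K$ and $B$ are as in Lemma~\ref{L:cal}.

The set where $\dist(\nabla_\delta\tilde v,SO(3))>\sqrt h$ has vanishing measure. On its complement $W(y,\nabla_\delta\tilde v)=W(y,\id+E_\delta(\tilde v))$. The expansion of $W$ and weak lower semicontinuity give
\[
\liminf i_\square\ge\fint_{Y_L}\int_{-1/2}^{1/2}Q_3(y,\tilde E)\ge\fint_{Y_L}e .
\]
Moreover $\fint_\square K^h\to\fint_{Y_L}K$. This contradicts Lemma~\ref{L:cal} and proves \eqref{eq:square}.

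Sum \eqref{eq:square} over the squares in a ball $B_r$ compactly contained in $S$. Letting $h\downarrow0$ and then $L\to\infty$, we get
\[
\nu(\overline{B_r})\ge\int_{B_r}f_\lambda(A)+P:(\secf_u-A).
\]
Center the ball at a Lebesgue point $x_0$ of $\secf_u$, take $A=\secf_u(x_0)$, and let $r\downarrow0$. It follows that $\nu\ge f_\lambda(\secf_u)\,dx'$, which is the lower bound.\qed

\subsection{Upper bound}

Write $\secf=\secf_u$. For $\psi(x',y)$, $\zeta(x',y)$ and $B_0(x')$, let $\mathcal J(\psi,\zeta,B_0)$ be the integral over $S$ of the functional in \eqref{eq:cell} with $A=\secf(x')$. It is continuous on $L^4(S,H^2_\per)\times L^2(S,H^1_\per)\times L^2(S)$.

Approximate $\secf$ uniformly by simple functions that vanish on $\{\secf=0\}$. Insert cell minimizers for their values, taking the trivial one for the value $0$. Then use density and Lemma~\ref{L:strain}. For each $\eta>0$ this yields smooth $\psi,\zeta$, periodic in $y$, and a Lipschitz map $V$ such that
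\[
\mathcal J(\psi,\zeta,B_0)\le\int_Sf_\lambda(\secf)+\eta,\qquad B_0:=\sym(\nabla u^t\nabla V).
\]
Let $g(x,y)\in\R^3$ be smooth and periodic in $y$. With $y=x'/\e$ we set
\[
v^h:=u+hV+R_u\Big((\e^2\psi+hx_3)e_3+h\e(\zeta-x_3\nabla_y\psi)+h^2g\Big).
\]
Then $v^h\to u$ uniformly. By \eqref{eq:frame}, we have uniformly on $\Omega$
\[
R_u^t\nabla_hv^h=\id+\e\,(e_3\otimes\nabla_y\psi-\nabla_y\psi\otimes e_3)+hG+o(h).
\]
Here
\[
G'=\nabla u^t\nabla V+\nabla_y\zeta-\lambda\psi\secf-x_3(\secf+\nabla_y^2\psi),\qquad Ge_3=\partial_3g,
\]
and $G_{3j}=n\cdot\partial_jV+\lambda\partial_{x_j}\psi$ for $j=1,2$. The term of order $\e$ is skew. Therefore $h^{-1}E_h(v^h)=\hat E(x,x'/\e)+o(1)$ uniformly, where
\[
\hat E:=\sym G+\tfrac\lambda2\big(\nabla_y\psi\otimes\nabla_y\psi+|\nabla_y\psi|^2e_3\otimes e_3\big).
\]
It follows that $\mathcal I^h(v^h)\to\int_\Omega\int_YQ_3(y,\hat E)$. The fields $\partial_3g$ are dense in $L^2(\Omega\times Y,\R^3)$, so the infimum of this limit over $g$ is
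\[
12\int_\Omega\int_YQ(y,\hat E')=\mathcal J(\psi,\zeta,B_0).
\]
A diagonal sequence completes the proof of Theorem~\ref{T:2}.\qed

\subsection{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma~\ref{L:cal}]
Write $Q(y,F)=\mathbb L(y)F:F$. Take a minimizer in \eqref{eq:cell}. Let $K_*=A+\nabla^2\psi$ and $B_*$ be the two arguments of $Q$ there, and let $e_*$ be the integrand.

\step1 The stress function.

Variation of $\zeta$ and $B_0$ shows that $\sigma:=12\,\mathbb LB_*$ is divergence-free with mean zero. So $\sigma=\cof\nabla^2\phi$ for some $\phi\in H^2_\per$ with mean zero. We have $f_\lambda(A)\le Q_\av(A)$ and $\int_YQ(y,K_*)\ge f_0(A)$. Hence
\[
\|\nabla^2\phi\|_{L^2}^2\le\frac{12}\alpha\int_Y12\,Q(y,B_*)\le\frac{12}\alpha\big(Q_\av(A)-f_0(A)\big).
\]
Since $\sum_{k\in\Z^2\setminus\{0\}}|k|^{-4}<8$, Fourier expansion gives $\|\phi\|_\infty^2\le8(2\pi)^{-4}\|\nabla^2\phi\|_{L^2}^2$. With \eqref{eq:small} and $\pi^4>96$ we obtain
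\begin{equation}\label{eq:phi}
\lambda\|\phi\|_\infty\le\alpha .
\end{equation}

Both $\sigma$ and $\cof K_*$ are divergence-free. So for smooth periodic $\vartheta$,
\[
\int_Y\sigma:(\nabla\psi\otimes\nabla\vartheta-\vartheta A)=-\int_Y\vartheta\,\sigma:K_*=-\int_Y\phi\,\cof K_*:\nabla^2\vartheta .
\]
Variation of $\psi$ therefore shows that $M:=\mathbb LK_*-\lambda\phi\cof K_*$ satisfies $\operatorname{div}\operatorname{div}M=0$. By Fourier expansion, $M=\mean M+\cof\sym\nabla\xi$ for some $\xi\in H^1_\per(Y,\R^2)$. We set $P:=2\mean M$.

\step2 Comparison.

Since $\det A=0$, both pairs $(K,B)$ and $(K_*,B_*)$ satisfy the Gauss equation
\begin{equation}\label{eq:gauss}
\int\cof\nabla^2\vartheta:B=-\lambda\int\vartheta\det K\qquad\text{for all }\vartheta\in H^2_0(Y_L).
\end{equation}
Let $\chi\in C_c^\infty(Y_L,[0,1])$ equal $1$ at distance more than $\sqrt L$ from the boundary, with $|\nabla\chi|+|\nabla^2\chi|\le CL^{-1/2}$. We denote by $\mathrm{err}$ any term bounded by $CL^{-1/4}(1+\fint e)$, with $C$ independent of $L$, $w$ and $z$. All averages are over $Y_L$.

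Put $\tilde K:=K-K_*$ and $\tilde B:=B-B_*$. Then
\[
e-e_*\ge2\,\mathbb LK_*:\tilde K+\alpha|\tilde K|^2+2\sigma:\tilde B .
\]
We use \eqref{eq:gauss} with $\vartheta=\chi\phi$ for both pairs and subtract:
\[
\fint\chi\,\sigma:\tilde B=-\lambda\fint\chi\phi\,\big(\cof K_*:\tilde K+\det\tilde K\big)+\mathrm{err}.
\]
Hence
\[
\fint\chi(e-e_*)\ge2\fint\chi\,M:\tilde K+\fint\chi\big(\alpha|\tilde K|^2-2\lambda\phi\det\tilde K\big)+\mathrm{err}.
\]
The second integrand on the right is nonnegative, by \eqref{eq:phi} and $2|\det\tilde K|\le|\tilde K|^2$. Since $\cof\tilde K$ is divergence-free,
\[
\fint\chi\,(M-\mean M):\tilde K=-\fint(\xi\otimes\nabla\chi):\cof\tilde K=\mathrm{err}.
\]
Finally, $\{\chi\ne1\}$ occupies a fraction $O(L^{-1/2})$ of $Y_L$. So $\fint\chi\tilde K=\fint K-A+\mathrm{err}$ and $\fint\chi e_*=f_\lambda(A)+\mathrm{err}$. As $e\ge\chi e$, the lemma follows with $\omega_L=CL^{-1/4}$.
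\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:strain}]
For smooth $g:\R^2\to\R^2$ and $a:\R^2\to\R$, the Lipschitz map $V=\nabla u\,g+an$ satisfies $\sym(\nabla u^t\nabla V)=\sym\nabla g-a\secf_u$. Let $\sigma\in L^2(S,\R^{2\times2}_{\sym})$ be orthogonal to all these fields. We must show that $\sigma=0$ a.e.\ on $\{\secf_u\ne0\}$.

The extension of $\sigma$ by zero is divergence-free in $\R^2$. So $\sigma=\cof\nabla^2\phi$ with $\phi\in H^2_{\mathrm{loc}}(\R^2)$. On each of the finitely many components of $\R^2\setminus\overline S$, the function $\phi$ equals an affine function $\phi_i$. The condition $\sigma:\secf_u=0$ says that the second derivative of $\phi$ along the rulings vanishes a.e.\ on $\{\secf_u\ne0\}$.

By \eqref{eq:angle}, the rulings form countably many families of the following kind. In suitable coordinates a family is parametrized injectively by
\[
\Phi(t,s)=(t+s\beta(t),s),\qquad t\in\Lambda,\quad s^-(t)<s<s^+(t).
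\]
Here $\Lambda$ is compact, $\beta$ is Lipschitz, $s^-<0<s^+$, and $\gamma:=R_u(\cdot,0)$ is absolutely continuous. Since rulings do not cross, the Jacobian $1+s\beta'(t)$ is nonnegative for a.e.\ $t$. Being affine in $s$, it is positive, and it is at least $1-s/s^+(t)$ for $s>0$. Differentiating $R_u\circ\Phi=\gamma(t)$ gives $(1+s\beta')\,\partial_1R_u\circ\Phi=\gamma'(t)$ a.e. So along almost every ruling, $\secf_u$ vanishes either almost everywhere or almost nowhere. By the area formula and Fubini's theorem, $\phi$ is affine on almost every ruling of the second type.

Suppose that such a ruling ends, at $s=s^+$, on the boundary of the $i$-th exterior component. Since $\phi$ is continuous, $\phi-\phi_i=c(t)(s^+-s)$ on the ruling. By Hardy's inequality, $|\phi-\phi_i|^2\dist(\cdot,\partial S)^{-4}$ is integrable near that part of $\partial S$. On the ruling, $\dist(\cdot,\partial S)\le C(s^+-s)$. With the lower bound for the Jacobian, we get
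\[
c(t)^2\int^{s^+}\frac{ds}{s^+-s}<\infty\qquad\text{for a.e. }t .
\]
Thus $c(t)=0$. Hence $\{\secf_u\ne0\}$ is covered, up to a null set, by the sets $\{\phi=\phi_i\}$. On each of them $\nabla^2\phi=0$ a.e.
\end{proof}

\end{document}
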